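\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,euscript}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Warning}[Proposition]{Warning}
\numberwithin{equation}{section}

\newcommand{\euX}{\EuScript{X}}
\newcommand{\euY}{\EuScript{Y}}
\newcommand{\euZ}{\EuScript{Z}}
\newcommand{\euE}{\EuScript{E}}
\newcommand{\euF}{\EuScript{F}}
\newcommand{\euK}{\EuScript{K}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Ccl}{\mathcal{C}^{\mathrm{cl}}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Aone}{\mathbb{A}^{1}}
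\newcommand{\Art}{\EuScript{A}\mathrm{rt}}
\newcommand{\RelArt}{\EuScript{R}\mathrm{el}\EuScript{A}\mathrm{rt}}
\newcommand{\Pair}{\EuScript{P}\mathrm{air}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The Intrinsic Normal Cone as a Union of Normal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aranha and Pstr\k{a}gowski that the classical normal cone extends, uniquely subject to natural axioms, to all locally of finite type morphisms of higher Artin stacks. The extension is defined in one step, as the part of the normal sheaf swept out by normal bundles of regular embeddings, so that nothing has to be glued. We deduce the comparison with the cone of Behrend and Fantechi and the existence of the virtual fundamental class.
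\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many enumerative invariants are integrals over the virtual fundamental class of a moduli space. Behrend and Fantechi obtain this class from the \emph{intrinsic normal cone}, which they attach to a morphism of Deligne--Mumford type \cite{BF}. When the objects being counted have positive-dimensional automorphism groups, one needs such a cone for morphisms of Artin stacks. It was constructed by Aranha and Pstr\k{a}gowski \cite{AP}, and the purpose of this paper is to give a simpler proof of their theorem.

Write $\Art$ for the $\infty$-category of higher Artin stacks. Let $\RelArt$ be the $\infty$-category whose objects are the locally of finite type morphisms $f\colon \euX \to \euY$ in $\Art$ and whose morphisms $f' \to f$ are commutative squares. Such a morphism is \emph{smooth}, or a \emph{smooth surjection}, if both $\euX' \to \euX$ and $\euY' \to \euY$ are. The \emph{normal sheaf} of $f$ is the abelian cone $\Norm(f) = \VV_{\euX}(L_{\euX/\euY}[-1])$.

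A \emph{pair} is a closed embedding of schemes, and pairs span a full subcategory $\Pair \subseteq \RelArt$. A pair $g\colon U \hookrightarrow V$ with ideal $I$ has a classical normal cone
\[
\Ccl(g) = \Spec_U \bigoplus_{n \geq 0} I^n/I^{n+1} \ \subseteq \ \Spec_U \Sym(I/I^2) = \Norm(g),
\]
which is a closed subscheme, functorial in $g$. The main theorem of \cite{AP} is Theorem 1.3 there. We state it in the sharper form of \cite[Theorems 6.2 and 6.3]{AP}.

\begin{Theorem}[\ref{thm:existence}, \ref{thm:uniqueness}]
\label{thm:main}
There is a functor $\Cone\colon \RelArt \to \Art$ with the following properties.
\begin{enumerate}
\item Its restriction to $\Pair$ is the functor $\Ccl$.
\item It takes disjoint unions to disjoint unions.
\item It takes smooth morphisms to smooth morphisms and smooth surjections to smooth surjections.
\item If $f' \to f$ is smooth and $h \to f$ is arbitrary, then $\Cone(f' \times_f h) \simeq \Cone(f') \times_{\Cone(f)} \Cone(h)$.
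\end{enumerate}
This functor, together with the identification in \textup{(1)}, is unique up to contractible choice. The inclusion $\Ccl \subseteq \Norm$ on pairs extends uniquely to a natural transformation $\Cone \to \Norm$. Every $\Cone(f) \to \Norm(f)$ is a closed embedding, and $\Cone(f') \simeq \Norm(f') \times_{\Norm(f)} \Cone(f)$ whenever $f' \to f$ is smooth.
\end{Theorem}

The proof rests on a formula for the cone. We define it to be the substack
\begin{equation}
\label{eq:formula}
\Cone(f) := \bigcup_{j \to f} \operatorname{im}\big(\Norm(j) \to \Norm(f)\big) \ \subseteq \ \Norm(f),
\end{equation}
where $j$ runs through the regular closed embeddings of schemes, so that $\Norm(j)$ is a normal bundle, and $j \to f$ is an \emph{arbitrary} morphism. This involves no choices and is visibly functorial. Two things have to be checked, and each takes a paragraph.
\begin{itemize}
\item For a pair, the formula gives $\Ccl$. The reason is that $\Ccl$ is itself a Cartier divisor, in the spectrum of the extended Rees algebra (Lemma \ref{lem:rees}).
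\item The formula is compatible with smooth morphisms. The reason is that a pair which is smooth over a regular embedding is again regular (Lemma \ref{lem:cartesian}).
\end{itemize}
The cone then inherits the axioms from the normal sheaf. Uniqueness is a separate formal argument, whose only geometric inputs are that pairs cover every object and that Artin stacks are truncated.

The same two lemmas identify $\Cone(f)$ with the cone of Behrend and Fantechi when $f$ is of Deligne--Mumford type (Corollary \ref{cor:BF}). They also determine its dimension, and so we recover the main application, \cite[Theorem 1.1]{AP}. The terms in it are recalled in Definition \ref{def:pot}.

\begin{Theorem}[\ref{thm:virtual}]
\label{thm:intro_virtual}
Let $f\colon \euX \to \euY$ be a morphism of $1$-Artin stacks of finite type over a field, with $\euY$ of pure dimension $r$. A perfect obstruction theory $\euE \to L_{\euX/\euY}$ which has a global resolution determines a virtual fundamental class in Kresch's Chow group $\CH_{r + \chi(\euE)}(\euX)$, independent of the resolution.
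\end{Theorem}

\subsection{Notation and conventions}

We work over a field $k$, as in \cite{AP}. No noetherian or separation hypotheses are made in Theorem \ref{thm:main}. \emph{Artin stack} means higher Artin stack, the classical ones being \emph{$1$-Artin}. Complexes are graded homologically, $\QCoh$ is the derived $\infty$-category, and $\chi$ is the rank of a perfect complex. A perfect complex has \emph{amplitude $[a,b]$} if over every affine it is represented by finitely generated projectives in degrees $a, \ldots, b$. The stacks $\Cone(f)$ and $\Norm(f)$ are denoted by $\Cone_{\euX}\euY$ and $\Norm_{\euX}\euY$ in \cite{AP}.

\subsection{Relation to other works}

Aranha and Pstr\k{a}gowski define the cone by Kan extension from pairs. They must then show that this colimit construction preserves pullbacks along smooth maps, remains cartesian over $\Norm$, and is algebraic. For this they develop a theory of adapted cosheaves \cite[\S 4]{AP}, which they apply after putting smooth morphisms of pairs in an \'{e}tale-local normal form \cite[\S 6]{AP}. Lemmas \ref{lem:rees} and \ref{lem:cartesian} replace all of these steps. The idea of transferring the axioms from $\Norm$ to $\Cone$ along cartesian squares is theirs. So, in substance, are the preparatory Lemmas \ref{lem:charts} and \ref{lem:linear}, Proposition \ref{prop:normal_sheaf}, and the recipe for the virtual class. We prove each of these below and use no result of \cite{AP}. Their deformation space \cite[Theorem 1.5]{AP}, from which they deduce the dimension of the cone, is not needed for either theorem above, and we do not construct it.

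Another route to the cone is due to Hekking, Khan and Rydh \cite{HKR}, following \cite{Khan}. They construct a derived deformation space from the universal virtual Cartier divisor over $f$, and recover the deformation to $\Cone(f)$ as the schematic closure of $\euY \times \mathbb{G}_m$ in its classical truncation. This yields much more than Theorem \ref{thm:main}, but it rests on an algebraicity theorem for derived Weil restrictions. Probing $f$ by divisors is close to their point of view, and the description \eqref{eq:normal_sheaf} of $\Norm$ is the zero fibre of their construction. Here, however, we never construct a deformation space of stacks or take a closure.

The closest precursor of \eqref{eq:formula} known to us is \cite[Proposition 4.7]{BF}. It says that a vector in the universal obstruction space at a point lies in the cone exactly when it obstructs a small curvilinear extension. One can view \eqref{eq:formula} as a version of this statement which also sees the scheme structure; we are not aware of it having been used to define the cone. Finally, our uniqueness argument is an instance of the comparison lemma for sites, for which see \cite[Proposition 2.22]{PY} and \cite[Theorem A.6]{Aoki}. We include a proof of the case we need.

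\section{Preliminaries}

In this section we list the standard facts on which the proof depends, and we show that every morphism has a chart by a pair.

\subsection{Higher Artin stacks}

A \emph{stack} is an \'{e}tale sheaf of spaces on affine $k$-schemes. A morphism of stacks is \emph{surjective} if points lift along it \'{e}tale-locally, in which case its target is the colimit of its \v{C}ech nerve. For smooth morphisms this agrees with surjectivity on geometric points.

A morphism is \emph{$0$-Artin} if its base change to any affine scheme $T$ is an algebraic space. It is \emph{$n$-Artin} if each such base change receives a smooth surjective $(n-1)$-Artin morphism from a scheme, and it is \emph{smooth} if moreover this scheme can be taken smooth over $T$. A stack is \emph{Artin} if it is $n$-Artin over $k$ for some $n$.

The classes of $n$-Artin, smooth and surjective morphisms are stable under composition and base change, and morphisms between $n$-Artin stacks are $n$-Artin \cite[5.1.4]{DAG}. It follows that $\RelArt$ has pullbacks along smooth morphisms, computed on sources and targets separately. Every Artin stack is \emph{truncated}: it takes values in $n$-truncated spaces for some $n$ \cite[\S 2.1.1]{TV}.

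\begin{Lemma}
\label{lem:charts}
Every $f\colon \euX \to \euY$ in $\RelArt$ receives a smooth surjection from a pair.
\end{Lemma}

\begin{proof}
Choose a smooth cover of $\euY$ by affine schemes $V_\lambda$. For each $\lambda$, choose a smooth cover of $\euX \times_{\euY} V_\lambda$ by a non-empty family of possibly empty affine schemes $U_{\lambda\mu}$. Being of finite type over $V_\lambda$, the scheme $U_{\lambda\mu}$ has a closed embedding into an affine space $V_{\lambda\mu}$ over $V_\lambda$. The required pair is $\bigsqcup U_{\lambda\mu} \hookrightarrow \bigsqcup V_{\lambda\mu}$.
\end{proof}

\subsection{Cotangent complex}

We use the following; see \cite[\S\S 1.4.1, 2.2.3--2.2.5]{TV} and, for the last item, \cite[III.1.2]{Illusie}.
\begin{enumerate}
\item[(L1)] Artin stacks embed fully faithfully into derived stacks, and the embedding preserves pullbacks along smooth morphisms. In particular, an Artin stack can be evaluated on the trivial square-zero extension $A \oplus M$ of a ring $A$ by a connective complex $M$.
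\item[(L2)] A morphism $\euX \to \euY$ of Artin stacks has a cotangent complex $L_{\euX/\euY} \in \QCoh(\euX)$. By its defining property, the fibre of
\[
\euX(A \oplus M) \times_{\euY(A \oplus M)} \euY(A) \to \euX(A)
\]
over a point $x$ is naturally $\map_A(x^* L_{\euX/\euY}, M)$. Morphisms $\euX \to \euY \to \euZ$ give a cofibre sequence $L_{\euY/\euZ}|_{\euX} \to L_{\euX/\euZ} \to L_{\euX/\euY}$.
\item[(L3)] The cotangent complex of a smooth $n$-Artin morphism is perfect of amplitude $[-n, 0]$, and its rank is the relative dimension.
\item[(L4)] For a pair $U \hookrightarrow V$ with ideal $I$, the complex $L_{U/V}$ is $1$-connective and $h_1(L_{U/V}) \simeq I/I^2$, naturally in the pair.
\end{enumerate}

\subsection{Regular embeddings}

A pair is a \emph{regular embedding} if its ideal is generated by a regular sequence near each point of the subscheme. The following hold for arbitrary schemes; see the sections \emph{Regular immersions} and \emph{Relative regular immersions} of \cite[Divisors]{Stacks}.
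\begin{enumerate}
\item[(R1)] For a regular embedding, $\Sym(I/I^2) \to \bigoplus I^n/I^{n+1}$ is an isomorphism.
\item[(R2)] Regular embeddings are stable under composition and flat base change.
\item[(R3)] A closed embedding of $D$-schemes whose source and target are smooth over $D$ is regular.
\end{enumerate}

\section{Abelian cones and the normal sheaf}

In this section we check that the normal sheaf satisfies axioms (2)--(4) of Theorem \ref{thm:main}.

For a stack $\euX$ and $\euE \in \QCoh(\euX)$, the \emph{abelian cone} $\VV_{\euX}(\euE)$ is the stack over $\euX$ whose space of points over $x\colon \Spec A \to \euX$ is $\map_A(x^*\euE, A)$. It satisfies descent because $\QCoh$ does. By definition, $\VV$ commutes with base change and takes cofibre sequences to fibre sequences. If $\euE$ is connective, then maps $x^*\euE \to A$ are the same as maps $h_0(x^*\euE) \to A$, so that $\VV_{\euX}(\euE) = \Spec_{\euX} \Sym h_0(\euE)$.

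\begin{Lemma}
\label{lem:linear}
Let $\euE \to \euF$ be a morphism in $\QCoh(\euX)$ whose cofibre $\euK$ is perfect of amplitude $[-m, 0]$. Then $\VV_{\euX}(\euF) \to \VV_{\euX}(\euE)$ is a smooth $m$-Artin surjection of relative dimension $\chi(\euK)$.
\end{Lemma}

\begin{proof}
Take an $A$-point $x^*\euE \to A$ of the target, and represent $K = x^*\euK$ by a complex $K_0 \to \cdots \to K_{-m}$ of finitely generated projectives. The point extends to $x^*\euF$, because $\Ext^1_A(K, A) = 0$. Translation by an extension identifies the fibre over this point with $\VV_{\Spec A}(K)$.

If $m = 0$, this fibre is a vector bundle of rank $\chi(K)$. If $m > 0$, the cofibre of the projection $K \to K_0$ has amplitude $[-m+1, 0]$. By induction on $m$, the vector bundle $\VV(K_0)$ then maps to $\VV(K)$ by a smooth $(m-1)$-Artin surjection of relative dimension $\rk K_0 - \chi(K)$, as required.
\end{proof}

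By (L2), the normal sheaf $\Norm(f) = \VV_{\euX}(L_{\euX/\euY}[-1])$ has the functor of points
\begin{equation}
\label{eq:normal_sheaf}
\Norm(f)(A) \simeq \euX(A \oplus A[1]) \times_{\euY(A \oplus A[1])} \euY(A),
\end{equation}
which exhibits it as a functor of $f$. By (L4), its restriction to pairs is $\Spec_U \Sym(I/I^2)$.

\begin{Proposition}
\label{prop:normal_sheaf}
Let $f' \to f$ be a smooth morphism in $\RelArt$.
\begin{enumerate}
\item[(a)] For any $h \to f$ we have $\Norm(f' \times_f h) \simeq \Norm(f') \times_{\Norm(f)} \Norm(h)$.
\item[(b)] The map $\Norm(f') \to \Norm(f)$ is smooth, of the same relative dimension as $\euY' \to \euY$. It is surjective if $\euX' \to \euX$ is.
\end{enumerate}
Moreover, $\Norm$ takes values in Artin stacks and preserves disjoint unions.
\end{Proposition}

\begin{proof}
Part (a) follows from \eqref{eq:normal_sheaf} and (L1), since limits commute with limits.

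For (b), factor the map as
\[
\VV_{\euX'}(L_{\euX'/\euY'}[-1]) \to \VV_{\euX'}(L_{\euX'/\euY}[-1]) \to \VV_{\euX'}(L_{\euX/\euY}|_{\euX'}[-1]) = \euX' \times_{\euX} \Norm(f) \to \Norm(f).
\]
The first two arrows come from maps of complexes with cofibres $L_{\euY'/\euY}|_{\euX'}$ and $L_{\euX'/\euX}[-1]$. By (L3) and Lemma \ref{lem:linear}, they are smooth surjections. The third arrow is a base change of $\euX' \to \euX$. The relative dimensions of the second and third arrows cancel, which proves (b).

By (b) and Lemma \ref{lem:charts}, every $\Norm(f)$ receives a smooth surjection from a scheme, and so it is Artin. Finally, if $f'$ is a disjoint summand of $f$, then both cofibres above vanish and $\Norm(f') \simeq \euX' \times_{\euX} \Norm(f)$. Hence $\Norm$ preserves disjoint unions.
\end{proof}

\section{The normal cone as a union of normal bundles}

In this section we define the normal cone and prove the existence part of Theorem \ref{thm:main}.

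\begin{Definition}
\label{def:cone}
Let $f \in \RelArt$. The \emph{normal cone} $\Cone(f) \subseteq \Norm(f)$ consists of those points $T \to \Norm(f)$ which, \'{e}tale-locally on the affine scheme $T$, lift along $\Norm(j) \to \Norm(f)$ for some regular embedding $j$ and some morphism $j \to f$.
\end{Definition}

This condition singles out a union of components of each space $\Norm(f)(T)$. It is stable under pullback and \'{e}tale-local, so $\Cone(f)$ is a substack. For any $f' \to f$, composing $j \to f'$ with $f' \to f$ shows that $\Norm(f') \to \Norm(f)$ carries $\Cone(f')$ into $\Cone(f)$. Thus $\Cone$ is a subfunctor of $\Norm$. No coherence data are needed, since factoring through a substack is a property.

\begin{Theorem}
\label{thm:existence}
The functor $\Cone$ takes values in Artin stacks and satisfies axioms \textup{(1)--(4)} of Theorem \ref{thm:main}. Each inclusion $\Cone(f) \subseteq \Norm(f)$ is a closed embedding, and $\Cone(f') \simeq \Norm(f') \times_{\Norm(f)} \Cone(f)$ for every smooth $f' \to f$.
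\end{Theorem}

The substance of the proof is in the next two lemmas.

\begin{Lemma}
\label{lem:rees}
If $g\colon U \hookrightarrow V$ is a pair, then $\Cone(g) = \Ccl(g)$ as substacks of $\Norm(g)$.
\end{Lemma}

\begin{proof}
Let $j \to g$ be a morphism from a regular embedding. Then $\Norm(j) = \Ccl(j)$ by (R1), and this maps into $\Ccl(g)$ by functoriality of the classical cone. Hence $\Cone(g) \subseteq \Ccl(g)$.

For the other inclusion, functoriality lets us pass to an affine open cover of $V$. So let $V = \Spec B$ and $U = \Spec B/I$, and form the extended Rees algebra
\[
R = \bigoplus_{n \in \mathbb{Z}} I^n t^{-n} \subseteq B[t, t^{-1}], \qquad \text{where } I^n = B \text{ for } n \leq 0.
\]
The element $t$ is a nonzerodivisor and $R/tR = \bigoplus_{n \geq 0} I^n/I^{n+1}$. We thus have a regular embedding $j\colon \Ccl(g) \hookrightarrow \Spec R$. Every $a \in I$ can be written as $a = (a t^{-1}) \cdot t$ in $R$, so $B \to R$ defines a morphism $j \to g$.

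The conormal module $tR/t^2R$ is free on $t$, and $t \mapsto 1$ defines a section $\Ccl(g) \to \Norm(j)$. The composite $\Ccl(g) \to \Norm(j) \to \Norm(g)$ corresponds to the algebra map $\Sym(I/I^2) \to R/tR$ sending $a$ to $a t^{-1}$. This is the inclusion $\Ccl(g) \subseteq \Norm(g)$, which therefore lifts to $\Norm(j)$.
\end{proof}

\begin{Lemma}
\label{lem:cartesian}
If $f' \to f$ is smooth, then $\Cone(f')$ is the preimage of $\Cone(f)$ under $\Norm(f') \to \Norm(f)$.
\end{Lemma}

\begin{proof}
One inclusion is functoriality. For the other, let $\xi\colon T \to \Norm(f')$ be a point whose image lies in $\Cone(f)$. We may work \'{e}tale-locally on $T$, and so assume that the image lifts to $\Norm(j)$ for a morphism $j \to f$ from a regular embedding $j\colon D \hookrightarrow S$. By Proposition \ref{prop:normal_sheaf}(a), the point $\xi$ lifts to $\Norm(f' \times_f j)$. By Lemma \ref{lem:charts}, there is a smooth surjection $g \to f' \times_f j$ from a pair $g\colon U \hookrightarrow V$. By Proposition \ref{prop:normal_sheaf}(b), the point $\xi$ lifts \'{e}tale-locally to $\Norm(g)$.

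It remains to see that $g$ is regular. The composite $g \to f' \times_f j \to j$ is smooth, which means that $U \to D$ and $V \to S$ are smooth. In the factorization
\[
U \hookrightarrow D \times_S V \hookrightarrow V,
\]
the first arrow is thus a closed embedding of smooth $D$-schemes, and the second is a flat base change of $j$. By (R2) and (R3), the composite is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Axiom (1) is Lemma \ref{lem:rees}; the identification is natural because it is an equality of subfunctors of $\Norm$. The last assertion of the theorem is Lemma \ref{lem:cartesian}.

Given $f$, choose a smooth surjection $g \to f$ from a pair. By the two lemmas, the base change of $\Cone(f) \to \Norm(f)$ along the surjection $\Norm(g) \to \Norm(f)$ is the closed embedding $\Ccl(g) \to \Norm(g)$. Being a closed embedding is \'{e}tale-local on the target, so $\Cone(f)$ is a closed substack of the Artin stack $\Norm(f)$. In particular, it is Artin.

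For smooth $f' \to f$, the map $\Cone(f') \to \Cone(f)$ is a base change of $\Norm(f') \to \Norm(f)$. Hence Proposition \ref{prop:normal_sheaf} gives axiom (3). It also gives axiom (2), since the inclusion of a disjoint summand is smooth. For axiom (4), the projection $f' \times_f h \to h$ is smooth, so that
\[
\Cone(f' \times_f h) \simeq \Norm(f' \times_f h) \times_{\Norm(h)} \Cone(h) \simeq \Norm(f') \times_{\Norm(f)} \Cone(h) \simeq \Cone(f') \times_{\Cone(f)} \Cone(h).
\]
The outer equivalences are Lemma \ref{lem:cartesian} and the middle one is Proposition \ref{prop:normal_sheaf}(a).
\end{proof}

\begin{Corollary}
\label{cor:BF}
If $f\colon \euX \to \euY$ is a morphism of Deligne--Mumford type between $1$-Artin stacks of finite type, then $\Cone(f)$ is the relative intrinsic normal cone of Behrend and Fantechi.
\end{Corollary}

\begin{proof}
Their cone is a closed substack of $h^1/h^0(L_{\euX/\euY}^{\vee}) = \Norm(f)$ with the following local description; see \cite[\S\S 3, 7]{BF} and \cite[\S 2]{Manolache}. Take schemes $U$, $V$, $M$, with $V \to \euY$ smooth, $U \to \euX \times_{\euY} V$ \'{e}tale, and $g\colon U \hookrightarrow M$ a closed embedding into a smooth $V$-scheme. Over $U$, their cone is
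\[
[\Ccl(g)/g^*T_{M/V}] \subseteq [\Norm(g)/g^*T_{M/V}] = U \times_{\euX} \Norm(f).
\]
Its preimage in $\Norm(g)$ is thus $\Ccl(g)$. By Lemmas \ref{lem:rees} and \ref{lem:cartesian}, so is the preimage of $\Cone(f)$. The schemes $\Norm(g)$ cover $\Norm(f)$, so the two substacks agree.
\end{proof}

\section{Axiomatization of the normal cone}

In this section we prove the uniqueness part of Theorem \ref{thm:main}. The argument is independent of the construction above.

\begin{Theorem}
\label{thm:uniqueness}
Any functor $F\colon \RelArt \to \Art$ satisfying axioms \textup{(3)} and \textup{(4)} is a left Kan extension of its restriction to $\Pair$. Consequently, for any functor $G\colon \RelArt \to \Art$, restriction gives an equivalence $\map(F, G) \simeq \map(F|_{\Pair}, G|_{\Pair})$.
\end{Theorem}

\begin{proof}
The second claim is the universal property of Kan extensions \cite[\S 4.3.2]{HTT}. For the first, we work in a universe in which $\RelArt$ is small and write $y$ for its Yoneda embedding. Fix $\euZ \in \Art$ and consider the presheaf $H = \map(F(-), \euZ)$ on $\RelArt$. We must show that $H(f) \simeq \varprojlim H(g)$, where $g \to f$ runs through $\Pair_{/f}$. Equivalently, $\map(-, H)$ should invert the map of presheaves
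\[
u\colon \varinjlim_{g \in \Pair_{/f}} y(g) \to y(f).
\]

Call a sieve in $\RelArt$ covering if it contains a smooth surjection. This is a Grothendieck topology, since smooth surjections are stable under composition and base change. We claim that $H$ is a sheaf. By (3) and (4), the functor $F$ takes the \v{C}ech nerve of a smooth surjection to the \v{C}ech nerve of a surjection of stacks, which is a colimit diagram. So $H$ has descent for any sieve $P$ generated by one smooth surjection. If $P'$ is a larger sieve, then $P \to P'$ is the colimit of its base changes to the representables over $P'$, and each of these is again a sieve generated by one smooth surjection. Hence $\map(P', H) \simeq \map(P, H)$, proving the claim. Moreover, $H$ is truncated because $\euZ$ is. Therefore $\map(-, H)$ inverts every map whose sheafification is $\infty$-connective \cite[6.5.2.9]{HTT}.

As $\Pair$ is a full subcategory, $u$ is an equivalence when evaluated on any pair. By Lemma \ref{lem:charts}, a map of presheaves with this property is locally surjective, so its sheafification is an effective epimorphism. The property passes to the diagonal of the map, and hence to all iterated diagonals. Since sheafification is left exact, it follows that the sheafification of $u$ is $\infty$-connective \cite[6.5.1.18]{HTT}.
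\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:existence}, only the uniqueness statements remain. Let $\Cone'$ be another functor satisfying the axioms. By Theorem \ref{thm:uniqueness}, the identification $\Cone|_{\Pair} \simeq \Cone'|_{\Pair}$ and its inverse each have a contractible space of extensions to $\RelArt$. The two composites of these extensions restrict to the identity on pairs, so by the same theorem they are homotopic to the identity. Taking $F = \Cone$ and $G = \Norm$ gives the uniqueness of $\Cone \to \Norm$.
\end{proof}

\begin{Remark}
Axiom (2) played no role in this section, so it follows from the other three. By Proposition \ref{prop:normal_sheaf}, Theorem \ref{thm:uniqueness} also applies to $F = \Norm$, which gives the characterization of the normal sheaf in \cite[Theorem 1.2]{AP}.
\end{Remark}

\section{The virtual fundamental class}

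In this section we deduce Theorem \ref{thm:intro_virtual}. Let $f\colon \euX \to \euY$ be a morphism of $1$-Artin stacks of finite type over $k$, with $\euY$ of pure dimension $r$. Treating the connected components of $\euX$ separately, we assume that all ranks are constant.

We need the following properties of Kresch's Chow groups \cite[Theorem 2.1.12]{Kresch}. They have flat pullbacks, they receive a natural map from cycles modulo rational equivalence, and the pullback $\pi^*\colon \CH_i(\euX) \to \CH_{i + \rk E}(\VV_{\euX}(E))$ to a vector bundle is an isomorphism.

\begin{Definition}
\label{def:pot}
A \emph{perfect obstruction theory} is a map $\euE \to L_{\euX/\euY}$ from a perfect complex of amplitude at most $1$ which is surjective on $h_1$ and bijective on $h_i$ for $i \leq 0$. A \emph{global resolution} is a map $\alpha\colon \euE[-1] \to E$ to a locally free sheaf of finite rank which is injective on $h_0$ at every field-valued point of $\euX$. Equivalently, the cofibre of $\alpha$ has amplitude at most $0$.
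\end{Definition}

\begin{Warning}
The shift is that of \cite[Theorem 1.1]{AP}; in \cite[\S 8]{AP} the letter $\euE$ denotes our $\euE[-1]$. A global resolution is there required to be injective on $h_0$, and the construction uses that $\VV_{\euX}(E) \to \VV_{\euX}(\euE[-1])$ is smooth. For this, injectivity has to be read fibrewise, as we have done. For instance, multiplication by the coordinate on $\mathcal{O}_{\Aone}$ is injective as a map of sheaves but does not induce a smooth map of abelian cones.
\end{Warning}

\begin{Theorem}
\label{thm:virtual}
A perfect obstruction theory $\euE$ induces a closed embedding $\Cone(f) \hookrightarrow \VV_{\euX}(\euE[-1])$. For a global resolution $\alpha\colon \euE[-1] \to E$, the preimage $W_\alpha \subseteq \VV_{\euX}(E)$ of $\Cone(f)$ has pure dimension $r + \chi(\euE) + \rk E$, and the class
\[
[\euX \to \euY, \euE]^{\mathrm{vir}} := (\pi^*)^{-1}[W_\alpha] \in \CH_{r + \chi(\euE)}(\euX)
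\]
does not depend on $\alpha$.
\end{Theorem}

\begin{proof}
The fibre $\euK$ of $\euE[-1] \to L_{\euX/\euY}[-1]$ is connective. The map $\Norm(f) \to \VV_{\euX}(\euE[-1])$ is a base change of the zero section of $\VV_{\euX}(\euK) = \Spec_{\euX} \Sym h_0(\euK)$, so it is a closed embedding. By Theorem \ref{thm:existence}, so is its restriction to $\Cone(f)$.

Dimensions of Artin stacks are computed on smooth charts, by subtracting the relative dimension. By Lemma \ref{lem:charts}, we can cover $f$ by smooth morphisms from pairs $g\colon U \hookrightarrow V$, with $V$ affine and of constant relative dimension $e$ over $\euY$. Such a $V$ has pure dimension $r + e$, and hence so does $\Ccl(g)$ \cite[B.6.6]{Fulton}. By Lemma \ref{lem:cartesian} and Proposition \ref{prop:normal_sheaf}(b), the map $\Ccl(g) \to \Cone(f)$ is smooth of relative dimension $e$, and these maps cover $\Cone(f)$. Thus $\Cone(f)$ has pure dimension $r$. By Lemma \ref{lem:linear}, the map $W_\alpha \to \Cone(f)$ is smooth of relative dimension $\rk E + \chi(\euE)$, which gives the dimension of $W_\alpha$.

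For independence we use a homotopy like that of \cite[Remark 2.1.5]{Kresch}. Let $\beta\colon \euE[-1] \to E'$ be a second resolution and let $s$ be the coordinate on $\Aone$. The map $(\alpha, s\beta)\colon \euE[-1] \to E \oplus E'$ over $\euX \times \Aone$ is fibrewise injective on $h_0$, because $\alpha$ is. By Lemma \ref{lem:linear}, it induces a smooth map
\[
\VV_{\euX}(E \oplus E') \times \Aone \to \VV_{\euX}(\euE[-1]) \times \Aone.
\]
The preimage of $\Cone(f) \times \Aone$ is a pure-dimensional closed substack, flat over $\Aone$. Its fibres over $1$ and $0$ are therefore rationally equivalent in $\VV_{\euX}(E \oplus E')$. These fibres are $W_{(\alpha, \beta)}$ and the preimage of $W_\alpha$ under the projection $q\colon \VV_{\euX}(E \oplus E') \to \VV_{\euX}(E)$. Thus $[W_{(\alpha, \beta)}] = q^*[W_\alpha]$, so that $\alpha$ and $(\alpha, \beta)$ define the same class on $\euX$. By symmetry, so does $\beta$.
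\end{proof}

\begin{thebibliography}{HKR}

\bibitem[Aok]{Aoki}
K.~Aoki, \emph{Tensor triangular geometry of filtered objects and sheaves}, arXiv:2001.00319.

\bibitem[AP]{AP}
D.~Aranha and P.~Pstr\k{a}gowski, \emph{The intrinsic normal cone for Artin stacks}, arXiv:1909.07478.

\bibitem[BF]{BF}
K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[Ful]{Fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HKR]{HKR}
J.~Hekking, A.~A.~Khan and D.~Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.

\bibitem[Ill]{Illusie}
L.~Illusie, \emph{Complexe cotangent et d\'{e}formations I}, Lecture Notes in Mathematics 239, Springer, 1971.

\bibitem[Kha]{Khan}
A.~A.~Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332.

\bibitem[Kre]{Kresch}
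A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem[Lu1]{DAG}
J.~Lurie, \emph{Derived algebraic geometry}, Ph.D. thesis, Massachusetts Institute of Technology, 2004.

\bibitem[Lu2]{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Man]{Manolache}
C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012), 201--245.

\bibitem[PY]{PY}
M.~Porta and T.~Y.~Yu, \emph{Higher analytic stacks and GAGA theorems}, arXiv:1412.5166.

\bibitem[Sta]{Stacks}
The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[TV]{TV}
B.~To\"{e}n and G.~Vezzosi, \emph{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193} (2008), no.~902.

\end{thebibliography}

\end{document}
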